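\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title{A proof by level curves of the Jenkins--Serrin theorem for constant mean curvature graphs in Sol$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Klaser and Menezes on CMC graphs in Sol$_3$ with infinite boundary data. By the coarea formula, the flux across most level curves of a solution is almost equal to their length. If the approximate solutions have unbounded interior oscillation, such curves produce a polygon that violates the Jenkins--Serrin conditions.
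\end{abstract}

\section{Introduction}

Jenkins and Serrin \cite{JS} determined when a plane domain carries a minimal graph with values $+\infty$ on boundary arcs $A_i$, $-\infty$ on arcs $B_i$ and continuous data on the remaining arcs $C_i$. Their answer is a list of inequalities for inscribed polygons. Spruck \cite{S} found the counterpart for mean curvature $H>0$. There the arcs $B_i$ are concave, and he reflected them outwards in order to construct approximate solutions.

The theory has since been carried to many spaces; see for instance \cite{NR,HRS,FR,MRR}. Massari \cite{Ma} and Giusti \cite{G} approached it through sets of finite perimeter. Eichmair and Metzger \cite{EM} used the regularity of almost minimal boundaries to remove both the reflected arcs and the need for a subsolution in products $M\times\mathbb R$. Minimal graphs were treated in Sol$_3$ by Nguyen \cite{Ng}, and in general Killing submersions by Del Prete, Manzano and Nelli \cite{DMN}, who rely on curvature estimates and on Mazet's divergence lines \cite{Mz}. The case $H>0$ in Sol$_3$ is due to Klaser and Menezes \cite{KM}, and our purpose is to simplify its proof.

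We regard Sol$_3$ as $\{(x,y,t):y>0\}$ with the metric $y^{-2}(dx^2+dy^2)+y^2dt^2$, and consider graphs $t=u(x,y)$ of mean curvature $H>0$. Lengths and curvatures in the half-plane are Euclidean. An admissible domain $\Omega$ has a bounded subsolution, and its boundary arcs $A_i$, $B_i$, $C_i$ have curvature $2H/y$, $-2H/y$ and at least $2H/y$, respectively. An admissible polygon $\PP\subset\Omega$ has sides of curvature $\pm2H/y$. Section 2 contains the precise definitions. Let $\ell$ be the perimeter of $\PP$, let $\alpha$ and $\beta$ be the lengths of the parts of $\partial\PP$ in the arcs $A_i$ and $B_i$, and let $\mathcal I(\PP)=\int_\PP y^{-1}\,dx\,dy$. The relevant inequalities are
\begin{align}
2\alpha&<\ell+2H\mathcal I(\PP),\label{ca}\\
2\beta&<\ell-2H\mathcal I(\PP).\label{cb}
\end{align}
In the following statements $\Omega$ is admissible, and the data on the open arcs $C_i$ are arbitrary continuous functions.

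\begin{theorem}\label{T1}
If there are no arcs $B_i$, the Dirichlet problem is solvable if and only if every admissible polygon satisfies \eqref{ca}.
\end{theorem}

\begin{theorem}\label{T2}
If there are no arcs $A_i$, the Dirichlet problem is solvable if and only if every admissible polygon satisfies \eqref{cb}.
\end{theorem}

\begin{theorem}\label{T3}
If there are no arcs $C_i$, the Dirichlet problem is solvable if and only if $\alpha=\beta+2H\mathcal I(\Omega)$ for $\PP=\Omega$ and every other admissible polygon satisfies \eqref{ca} and \eqref{cb}.
\end{theorem}

\begin{theorem}\label{T4}
If there is an arc $C_i$, the Dirichlet problem is solvable if and only if every admissible polygon satisfies \eqref{ca} and \eqref{cb}.
\end{theorem}

These are Theorems 1, 2, 3 and 11 of \cite{KM}, with fewer hypotheses (Remark \ref{compare}). We obtain all four from one sequence $u_n$ of solutions with truncated data. The main point is Lemma \ref{coarea}: the difference between length and flux of a level set, integrated over all levels, is less than the hyperbolic area of $\Omega$. So if the oscillation of $u_n$ on a compact set is unbounded, suitable level curves converge to curves whose flux equals their length. Such curves have curvature $2H/y$, by a first variation. They close up to a polygon that violates \eqref{ca} or \eqref{cb}, because they come from the boundary of a sublevel or superlevel set.

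This replaces the Harnack inequality, the curvature estimates for stable surfaces, the theory of divergence sets and the enlarged domain $\Omega^*$ of \cite{KM}. We also avoid its Scherk-type barriers, the explicit study of curves of curvature $2H/y$ on which they rest, and the separate construction for Theorem \ref{T3}. No regularity theory for minimizing boundaries is used. Apart from textbook facts, we quote only interior compactness and solvability on small discs, both of which are also used in \cite{KM}.

Several ingredients are borrowed. The flux and its potential come from \cite{JS,S}, and the barrier in Lemma \ref{barrier} is Serrin's \cite{Se}. Perron solutions controlled from only one side along $A_i$ and $B_i$ appear in \cite{EM}. Lemma \ref{strict} uses the comparison argument of Concus and Finn \cite{CF}. Our tight curves play the role of the divergence lines of \cite{Mz,MRR,DMN}, and passing to limits of sublevel sets is in the spirit of \cite{Ma,G}. Our contribution is the elementary route through level curves in Sections 5 and 6.

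\section{Preliminaries}

The graph of $u$ has mean curvature $H$ when the hyperbolic divergence of $y^2\nabla u/\sqrt{1+y^2\|\nabla u\|^2}$ equals $2yH$, gradient and norm being hyperbolic. With the Euclidean gradient $D$ and divergence, this reads
\begin{equation}\label{cmc}
\dv X_u=h,\qquad X_u=\frac{Du}{W},\quad W=\sqrt{\mu^2+|Du|^2},\quad \mu=\frac1{y^2},\quad h=\frac{2H}y .
\end{equation}
Note that $|X_u|<1$ and $2H\mathcal I(\PP)=\int_\PP h$. Solutions are smooth. A $C^2$ function $w$ is a subsolution if $\dv X_w\ge h$ and a supersolution if $\dv X_w\le h$. We use the classical comparison and strong maximum principles \cite{GT}, and the following local facts.

\begin{theorem}[Dajczer, de Lira, Ripoll \cite{DLR}]\label{local}
{\rm(i)} A locally uniformly bounded sequence of solutions has a subsequence converging in $C^2_{\rm loc}$ to a solution.

{\rm(ii)} On every sufficiently small disc in a given compact subset of $\{y>0\}$, equation \eqref{cmc} has a solution with any prescribed continuous boundary values.
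\end{theorem}

Part (i) is the interior gradient estimate \cite[Theorem 1]{DLR} combined with elliptic regularity. Part (ii) is \cite[Theorem 2]{DLR}, which applies because the vertical cylinder over a small circle has large mean curvature.

\begin{definition}
A bounded domain $\Omega$ with $\overline\Omega\subset\{y>0\}$ is \emph{admissible} if:
\begin{enumerate}
\item[(i)] $\partial\Omega$ is a piecewise $C^1$ Jordan curve, formed by finitely many open $C^2$ arcs $A_i,B_i,C_i$ and their endpoints, which we call \emph{corners};
\item[(ii)] its curvature $\kappa$ for the inner normal satisfies $\kappa=h$ on $A=\bigcup A_i$, $\kappa=-h$ on $B=\bigcup B_i$ and $\kappa\ge h$ on $C=\bigcup C_i$;
\item[(iii)] there is a bounded subsolution $v$ in $\Omega$.
\end{enumerate}
Given a continuous $f:C\to\mathbb R$, put $f=+\infty$ on $A$ and $f=-\infty$ on $B$. The \emph{Dirichlet problem} asks for a solution in $\Omega$ with limit $f(p)$ at each $p\in A\cup B\cup C$.
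\end{definition}

\begin{definition}
The \emph{vertices} of $\Omega$ are the endpoints of the $A_i$ and $B_i$, together with any other corners of interior angle greater than $\pi$. An \emph{admissible polygon} is a Jordan domain $\PP\subset\Omega$ bounded by finitely many arcs of curvature $\pm h$ whose endpoints are vertices.
\end{definition}

\begin{remark}\label{compare}
In \cite{KM} one also assumes that the arcs $B_i$ can be replaced by outer arcs $B_i^*$, that $v$ exists on the resulting domain $\Omega^*\supset\Omega$, and that no two $A_i$ and no two $B_i$ are adjacent. In Theorems \ref{T1} and \ref{T2} the data are there bounded on one side. We need none of this.

Only the endpoints of the $A_i$ and $B_i$ are listed as vertices in \cite{KM}. This agrees with our definition unless two arcs $C_i$ form a reentrant corner, and such corners must be counted for the theorems to hold. To see this, take a $10\eps\times\eps$ rectangle centred at $(0,1)$. Replace its long sides by arcs $A_1,A_2$, and each short side by two arcs $C_i$ of curvature $h$ forming a notch of depth $\eps/2$. For small $\eps$ the domain itself violates \eqref{ca}, so there is no solution. But if the tips of the notches are not vertices, the only polygons with $\alpha>0$ are two lenses. These satisfy \eqref{ca}, since $2\alpha-\ell=O(\eps^4)$ and $\mathcal I$ has order $\eps^3$.
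\end{remark}

From now on $\Omega$ is admissible and $v$ is normalized by $-M\le v\le0$. At a boundary point, $u\ge m$ means $\liminf u\ge m$, and $u\le m$ means $\limsup u\le m$. Comparison with translates of $v$ and with constants gives, for a solution in an open set $G\subset\Omega$,
\begin{equation}\label{height}
u\ge t\text{ on }\partial G\ \Rightarrow\ u\ge t-M\text{ in }G,\qquad
u\le t\text{ on }\partial G\ \Rightarrow\ u\le t\text{ in }G.
\end{equation}

The function $-u$ solves \eqref{cmc} with $-h$ in place of $h$, and $\kappa\ge-h$ on $B\cup C$. Our boundary lemmas do not use the sign of $h$. So each statement about $A\cup C$ has a \emph{mirror} statement about $B\cup C$ with the same proof.

Let $d$ be the distance to $\partial\Omega$. Near $A\cup B\cup C$ it is $C^2$, and $-\Delta d=\kappa/(1-\kappa d)\ge\kappa$, with $\kappa$ taken at the nearest boundary point \cite[\S14.6]{GT}. Boundaries are oriented counterclockwise unless we say otherwise. If $I$ is a compact subarc of $A\cup B\cup C$, then $I_s$ denotes the inner parallel arc at distance $s$.

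\section{Local barriers and approximate solutions}

\begin{lemma}\label{barrier}
Let $p\in A\cup C$ and $L>0$. There are arbitrarily small neighborhoods $U$ of $p$ in $\overline\Omega$ with a subsolution $w\in C^2(\overline U)$ such that $w\le0$, $w(p)=0$, and $w\le-L$ on the boundary of $U$ relative to $\overline\Omega$. The mirror statement gives supersolutions at points of $B\cup C$.
\end{lemma}

\begin{proof}
Fix a small $r$ and put $k=L/r^2$. On $U=\{z\in\overline\Omega:|z-p|<r,\ d<\eps\}$ let
\[
w=-k|z-p|^2-\frac1\lambda\log\Big(1+\frac d\eta\Big),\qquad R=\frac1{\lambda(d+\eta)},
\]
where $\lambda\ge1$ and $0<\eta\le\eps$. The constants below do not depend on $\lambda,\eps,\eta$. We have
\[
Dw=-R\,Dd+O(1),\qquad D^2w=\lambda R^2\,Dd\otimes Dd-R\,D^2d-2k\,\mathrm{Id}.
\]
Hence $W=R+O(1)$ and $X_w=-Dd+O(1/R)$ for $R$ larger than some $R_0$. Using $1-(X_w\cdot Dd)^2\ge\mu^2/W^2$ and $D^2d\,Dd=0$, we get
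\[
\dv X_w=\frac{\Delta w-D^2w(X_w,X_w)}W-\frac{\mu\,D\mu\cdot X_w}{W^2}
\ge\frac{\lambda\mu^2R^2}{W^3}-\Delta d-O(1/R).
\]
Moreover $-\Delta d\ge h-O(d)$ and $d\le1/R$. Thus $\dv X_w\ge h+(c_1\lambda-c_2)/R$ with $c_1>0$. Choose $\lambda\ge c_2/c_1$, then $\eps$ small with $2\lambda\eps R_0<1$, and finally $\eta$ with $\log(1+\eps/\eta)\ge\lambda L$.
\end{proof}

Let $f_n=\max\{-n,\min\{f,n\}\}$. We do not try to attain these values on the concave arcs, since an inequality will suffice.

\begin{lemma}\label{perron}
For each $n\ge1$ there is a solution $u_n$ in $\Omega$ with
\[
-n-M\le u_n\le n,\qquad u_n\ge f_n\text{ on }A\cup C,\qquad u_n\le f_n\text{ on }B\cup C.
\]
\end{lemma}

\begin{proof}
Call $g\in C^0(\Omega)$ a subfunction if, on each small closed disc in $\Omega$, it lies below the solution with the same boundary values. Let $\mathcal S$ be the set of subfunctions $g\le n$ with $g\le f_n$ on $A\cup B\cup C$. It contains $v-n$, and it is stable under maxima and under replacement by the solution on a small disc. By Theorem \ref{local}, Perron's argument \cite[\S2.8]{GT} shows that $u_n=\sup\mathcal S$ is a solution, and $v-n\le u_n\le n$.

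Let $p\in A\cup C$ and $m<f_n(p)$. Take $U,w$ from Lemma \ref{barrier}, with $L=2n+M$ and $f_n>m$ on $\overline U\cap\partial\Omega$. The function equal to $\max\{v-n,m+w\}$ in $U$ and to $v-n$ elsewhere belongs to $\mathcal S$. So $u_n\ge m$ at $p$.

If $p\in B\cup C$ and $m>f_n(p)$, take the mirror barrier $w$ with $L=2n$. By comparison, $g\le m+w$ in $U\cap\Omega$ for all $g\in\mathcal S$. So $u_n\le m$ at $p$.
\end{proof}

\section{Flux formula}

Curves are oriented and rectifiable, and $|\gamma|$ is the length of $\gamma$. Let $J$ be the rotation by $\pi/2$, so that $\nu=-J\gamma'$ is the right-hand normal of a unit speed curve. The flux of a solution $u$ across $\gamma\subset\Omega$ is $F_u(\gamma)=\int_\gamma X_u\cdot\nu\,ds$.

The form $\omega=-2H\log y\,dx$ satisfies $d\omega=h\,dx\wedge dy$. Since $\Omega$ is simply connected, \eqref{cmc} gives a function $\psi_u$, vanishing at a fixed point, with $d\psi_u=X_u^1dy-X_u^2dx-\omega$. For $\gamma$ going from $p$ to $q$,
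\begin{equation}\label{flux}
F_u(\gamma)=\psi_u(q)-\psi_u(p)+\int_\gamma\omega .
\end{equation}
The gradients $D\psi_u$ are bounded independently of $u$. Also, each point of $\overline\Omega$ has neighborhoods that meet $\Omega$ in sets of arbitrarily small intrinsic diameter. So the $\psi_u$ extend to an equicontinuous family on $\overline\Omega$, and \eqref{flux} defines $F_u(\gamma)$ for all $\gamma\subset\overline\Omega$.

The right side of \eqref{flux} is continuous under uniform convergence of the potentials and of curves of bounded length. Pushing a curve slightly into $\Omega$ gives the first of the following relations, and Green's theorem gives the second:
\begin{equation}\label{basic}
|F_u(\gamma)|\le|\gamma|,\qquad F_u(\partial G)=\int_G h.
\end{equation}
Here $G\subset\Omega$ is any piecewise $C^1$ Jordan domain. The inequality is strict if $\gamma$ is nonconstant and meets $\Omega$.

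\begin{lemma}\label{strict}
Let $p$ be an interior point of a compact arc $I\subset A\cup C$. If a solution $u$ in $\Omega$ is bounded near $p$, then $F_u(I)<|I|$. In the mirror case $I\subset B\cup C$ we have $F_u(I)>-|I|$.
\end{lemma}

\begin{proof}
Suppose $|u|\le L-1$ near $p$, and take a small $U$ and $w$ from Lemma \ref{barrier} with $2L$ in place of $L$. Let $\varphi=(w+L-u)_+$ in $U\cap\Omega$ and $\varphi=0$ in the rest of $\Omega$. Then $\varphi$ is locally Lipschitz, positive near $p$ and at most $2L$. Let $\chi=\chi(d)$ increase linearly from $0$ at $d=\eps$ to $1$ at $d=2\eps$, and be constant otherwise. Multiply $\dv(X_w-X_u)\ge0$ by $\chi\varphi$ and integrate by parts. With $\nu=-Dd$,
\[
\int\chi\,D\varphi\cdot(X_w-X_u)\le\int\varphi\chi'\,(1-X_u\cdot\nu)
\le\frac{2L}\eps\int_\eps^{2\eps}\big(|I_s|-F_u(I_s)\big)\,ds .
\]
As $\eps\to0$ the right side tends to $2L(|I|-F_u(I))$. The left side has a positive lower limit, because $\varphi$ is nonconstant and $(Dw-Du)\cdot(X_w-X_u)>0$ wherever $Dw\ne Du$.
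\end{proof}

Applying \eqref{basic} and Lemma \ref{strict} to the bounded solution $u_1$, we obtain
\begin{equation}\label{iso}
\int_G h<|\partial G|\qquad\text{if $G\neq\Omega$, or if $G=\Omega$ and $A\cup C\ne\emptyset$.}
\end{equation}

\section{Level curves}

Let $t$ be a regular value of a solution $u$ in $\Omega$. Orient $\{u=t\}$ with $\{u<t\}$ on its left, so that $X_u\cdot\nu=|X_u|$. On any part of this level set, length exceeds flux by at most
\[
\delta_u(t)=\int_{\{u=t\}}(1-|X_u|)\,ds .
\]

\begin{lemma}\label{coarea}
Let $\Lambda=\int_\Omega\mu$ be the hyperbolic area of $\Omega$. Every interval of length $L$ contains a regular value $t$ with $\delta_u(t)\le\Lambda/L$.
\end{lemma}

\begin{proof}
By Sard's theorem almost every value is regular. By the coarea formula,
\[
\int_{\mathbb R}\delta_u(t)\,dt=\int_\Omega|Du|(1-|X_u|)=\int_\Omega|X_u|\,(W-|Du|)<\int_\Omega\mu.\qedhere
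\]
\end{proof}

Consequently a typical level set cannot run twice along a piece of the boundary. For $q\in A\cup B\cup C$, let $S_\eps(q)$ be the open inner normal segment of length $\eps$ at $q$.

\begin{lemma}\label{box}
Let $I^0$ be a compact subarc of $A\cup B\cup C$. There is $\theta>0$ such that the following holds for every compact subarc $I\subset I^0$ and every solution $u$ in $\Omega$.
\begin{enumerate}
\item[(i)] Let $t$ be a regular value with $\delta_u(t)\le|I|/2$, and suppose $u-t$ has no zeros near $I$. Then $S_{\theta|I|}(q)$ meets $\{u=t\}$ at most once, for all $q$ in a subset of $I$ of positive measure.
\item[(ii)] If $u\to\pm\infty$ on $I$, then $F_u(I)=\pm|I|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be a regular value with $u>t$ near $I$; the opposite sign is the mirror case. Let $Q=\bigcup_{q\in I}S_\eps(q)$, and let $N(q)$ be the number of points of $\{u=t\}$ on $S_\eps(q)$. Below, $c$ depends only on $I^0$ and $H$.

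The set $Q\cap\{u<t\}$ has compact closure in $\Omega$. It is bounded by level arcs, parts of the two lateral segments, and a part $I'$ of $I_\eps$. By the divergence theorem, the flux across $Q\cap\{u=t\}$ is at most $F_u(I')+c\eps$. Normal projection to $I$ multiplies lengths by at most $1+c\eps$. Therefore
\begin{equation}\label{count}
\int_IN\,ds\le(1+c\eps)\big(\delta_u(t)+F_u(I')+c\eps\big).
\end{equation}

For (i), take $\eps=\theta|I|$ and use $F_u(I')\le|I_\eps|\le(1+c\eps)|I|$. If $\theta$ is small, the right side of \eqref{count} is less than $2|I|$.

For (ii), fix $\eps$ and use Lemma \ref{coarea} to choose $t>\max_{I_\eps}u$ with $\delta_u(t)\le\eps$. Then $N\ge1$ and $I'=I_\eps$. Letting $\eps\to0$ in \eqref{count} gives $|I|\le F_u(I)$.
\end{proof}

The next lemma says that boundary inequalities pass to limits. It assumes no uniform bound near the boundary.

\begin{lemma}\label{values}
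Let solutions $g_n$ converge to $u$ locally uniformly in $\Omega$. If $g_n\ge m$ for all large $n$ on a fixed boundary arc around $p\in A\cup C$, then $u\ge m$ at $p$. The mirror statement holds for upper bounds on $B\cup C$.
\end{lemma}

\begin{proof}
In the given arc take a compact arc $I^0$ centred at $p$. Let $I^-,I^+$ be its outer thirds, and put $\eps=\theta|I^\pm|$. Choose $m'<m$ with $g_n>m'$ on the parallel arc $I^0_\eps$ for all $n$. By Lemma \ref{coarea} there is a bounded sequence of regular values $t_n<m'$ with $\delta_{g_n}(t_n)\le|I^\pm|/2$.

Lemma \ref{box}(i) gives a segment $S_\eps(q)$ over each of $I^\pm$ that meets $\{g_n=t_n\}$ at most once. Since $g_n>t_n$ near both its ends, $g_n\ge t_n$ along it. Apply \eqref{height} to the region bounded by these two segments, $I^0$ and $I^0_\eps$. It shows that $g_n\ge t_n-M$ in a neighborhood of $p$ independent of $n$.

Now take $U,w$ from Lemma \ref{barrier} inside this neighborhood, with $L\ge m+M-\inf t_n$. Comparison gives $g_n\ge m+w$ in $U\cap\Omega$. Hence $u\ge m+w$ there.
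\end{proof}

\section{Tight curves and the oscillation estimate}

Let $\psi$ be a uniform limit of potentials of solutions, and define $F$ from $\psi$ by \eqref{flux}. This includes the case $F=F_u$. The relations \eqref{basic} hold for $F$. We call a curve $\gamma\subset\overline\Omega$ \emph{tight} if $F(\gamma)=|\gamma|$. Subarcs and concatenations of tight curves are tight.

\begin{lemma}\label{tight}
Let $\gamma$ be a tight curve, parametrized by arc length on an open interval, that passes through no vertex.
\begin{enumerate}
\item[(i)] Where $\gamma$ lies in $\Omega$, it is smooth and $\gamma''=hJ\gamma'$.
\item[(ii)] If $\gamma\subset\partial\Omega$, it moves monotonically and is a smooth curve of curvature $\pm h$. On $C$ it moves counterclockwise.
\item[(iii)] Suppose $p=\gamma(0)\in\partial\Omega$, and $\gamma(s)\in\Omega$ for all small $s$ of one sign. Then $p\in B$, and $\gamma'(0)$ exists and is the counterclockwise unit tangent of $\partial\Omega$.
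\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{flux} and \eqref{basic}, $\gamma$ minimizes $|\gamma|-\int_\gamma\omega$ among curves in $\overline\Omega$ with the same ends. So if $\xi$ is a compactly supported $C^1$ field with $\gamma+\eps\xi\subset\overline\Omega$ for small $\eps>0$, then
\begin{equation}\label{var}
\int(\gamma'\cdot\xi'+h\,J\gamma'\cdot\xi)\,ds\ge0 .
\end{equation}
In $\Omega$ the field $\xi$ is arbitrary, which proves (i).

Near a boundary point $p$ that is not a vertex, either $\partial\Omega$ is $C^1$ or $\Omega$ is convex. So points $q,q'\in\overline\Omega$ tending to $p$ are joined in $\overline\Omega$ by curves of length $(1+o(1))|q-q'|$. The integral of $\omega$ over a closed curve of length $l$ is $O(l^2)$. If $\gamma(0)=p$, minimality therefore gives
\begin{equation}\label{chord}
|\gamma(s)-\gamma(s')|=(1-o(1))\,|s-s'|\qquad\text{as }s,s'\to0 .
\end{equation}

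(ii) By \eqref{chord}, $\gamma$ is locally injective, and it can pass a corner only if the angle there is $\pi$. On $C$, apply \eqref{var} to nonnegative multiples of the inner normal. If $\gamma$ moves clockwise we get $\kappa\le-h$, which is false. If it moves counterclockwise we get $\kappa\le h$, so $\kappa=h$. This proves (ii).

(iii) Say $\gamma(s)\in\Omega$ for $s<0$; the other case is the same. By (i) this arc extends smoothly to $s=0$, with a unit tangent $e$. Thus $\gamma(-s)=p-se+o(s)$ as $s\downarrow0$. Together with $|\gamma(s)-p|\le s$ and \eqref{chord}, this forces $\gamma(s)=p+se+o(s)$. As $\gamma\subset\overline\Omega$, the angle at $p$ is $\pi$ and $e$ is tangent to $\partial\Omega$.

Suppose $p\notin B$. Over a short interval $[0,r]$ of the tangent line, $\partial\Omega$ and the interior arc are graphs of functions $g_0$ and $g_1$. These are tangent at $0$, and $g_1>g_0$ on $(0,r]$. Let $m=\max(g_1-g_0)>0$. The curvature $\big(g_i'/\sqrt{1+g_i'^2}\big)'$ is at least $h$ for $i=0$ and at most $h$ for $i=1$, with $h$ evaluated on the respective graph. Since $h$ is Lipschitz, one integration gives $g_1'-g_0'\le crm$, with $c$ independent of $r$. A second gives $m\le cr^2m$, which is false for small $r$.

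So $p\in B$. Traversed clockwise, $B$ solves the equation in (i). By uniqueness for this equation, $e$ cannot be the clockwise tangent.
\end{proof}

\begin{proposition}\label{osc}
Suppose every admissible polygon $\PP\ne\Omega$ satisfies \eqref{ca} and \eqref{cb}. Then the oscillation of $u_n$ on each closed disc $K\subset\Omega$ is bounded independently of $n$.
\end{proposition}

\begin{proof}
We pass to subsequences freely. Suppose $u_n(q_n)-u_n(p_n)\to\infty$ with $p_n,q_n\in K$. Apply Lemma \ref{coarea} to the quarter of the interval $(u_n(p_n)+M,u_n(q_n))$ farthest from $0$. We get regular values $t_n$ with
\[
-n\le u_n(p_n)+M<t_n<u_n(q_n)\le n,\qquad |t_n|\to\infty,\qquad\delta_{u_n}(t_n)\to0 .
\]
If $t_n\to-\infty$, put $E_n=\{u_n<t_n\}$ and call the arcs $B_i$, oriented counterclockwise, \emph{free}. If $t_n\to+\infty$, put $E_n=\{u_n>t_n\}$ and call the arcs $A_i$, oriented clockwise, \emph{free}.

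\medskip
\emph{Step 1: a closed curve.}
Remove from $E_n$ the closed discs of radius $\rho_n$ about the corners. We choose the circles transverse to $\{u_n=t_n\}$, with $\rho_n\to0$ so slowly that $|f|<|t_n|$ on the part of $C$ outside the open discs. By Lemma \ref{perron}, outside these discs the level set stays away from $\partial\Omega$, and $E_n$ is adjacent to $\partial\Omega$ exactly along the free arcs.

The remaining set is therefore bounded by finitely many disjoint Jordan curves. They consist of level arcs, circular arcs and free arcs with their ends cut off, and the orientations of level arcs and free arcs are compatible. One of these curves, $\Gamma_n$, separates $p_n$ from $q_n$, and so meets $K$. By \eqref{height}, a closed level curve encloses only points with $t_n-M\le u_n\le t_n$, hence neither $p_n$ nor $q_n$. So $\Gamma_n$ contains a circular arc.

On the part of $\Gamma_n$ outside the free arcs, length exceeds flux by at most $\delta_{u_n}(t_n)+O(\rho_n)\to0$. Since $F_{u_n}(\Gamma_n)\le\int_\Omega h$, the lengths $|\Gamma_n|$ are bounded. By the Arzel\`a--Ascoli theorem we may assume that $\psi_{u_n}\to\psi$ uniformly, that all $\Gamma_n$ contain the same free arcs in the same order, and that the portions between them converge uniformly. (If there is no free arc, the only portion is $\Gamma_n$.) By lower semicontinuity of length, the limits of these portions are tight. We obtain a closed curve $\Gamma$, made of tight curves and whole free arcs, that meets both $K$ and $\partial\Omega$.

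\medskip
\emph{Step 2: the maximal subarcs of $\Gamma$ in $\Omega$ begin and end at vertices.}
Otherwise, by Lemma \ref{tight}(iii), a tight portion $\gamma$ passes through some $p=\gamma(0)\in B$ with the counterclockwise tangent. Take $\theta$ from Lemma \ref{box} for an arc around $p$. Let $I\subset B$ be centred at $p$, with length $2r$. If $r$ is small, $\gamma|_{[-2r,2r]}$ lies in $\{d<\theta|I|\}$, and its normal projection starts before $I$ and ends beyond $I$. For large $n$ the same is true of a level arc of $\Gamma_n$.

For almost every $q\in I$, this arc crosses $S_{\theta|I|}(q)$ transversally in the counterclockwise direction. The boundary is then on its right, so $u_n>t_n$ at some point between the crossing and $q$. But $u_n<t_n$ near $B$. Hence the segment meets $\{u_n=t_n\}$ twice, contrary to Lemma \ref{box}(i).

\medskip
\emph{Step 3: a polygon.}
Cut $\Gamma$ at all its passages through vertices. By Step 2 and Lemma \ref{tight}, each piece has curvature $\pm h$. It either follows $\partial\Omega$ from one vertex to the next, or is \emph{interior}: it is tight and lies in $\Omega$ except for its ends.

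If interior pieces meet in $\Omega$, switching from one to the other gives a tight curve, which must be smooth. So their tangents agree, and they coincide by uniqueness for $\gamma''=hJ\gamma'$. Likewise an interior piece cannot meet itself in $\Omega$, for it would be periodic and never reach $\partial\Omega$. By \eqref{basic} and \eqref{iso}, no piecewise $C^1$ Jordan curve meeting $\Omega$ is tight. In particular, interior pieces join distinct vertices. As $\Gamma$ has finite length, there are finitely many pieces.

Take an interior piece, return from its end to its start along the rest of $\Gamma$, and erase the loops of this return path. The result is an oriented Jordan curve $\Gamma'$ that bounds an admissible polygon $\PP\ne\Omega$. It is not tight, so it contains a free arc. Since $\PP\subset\Omega$, this arc determines its orientation. All sides that are not free are tight. If the free arcs are the $B_i$, then $\Gamma'$ is counterclockwise and
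\[
\int_\PP h=F(\Gamma')\ge(\ell-\beta)-\beta,
\]
contrary to \eqref{cb}. If they are the $A_i$, then $\Gamma'$ is clockwise and
\[
-\int_\PP h=F(\Gamma')\ge(\ell-\alpha)-\alpha,
\]
contrary to \eqref{ca}.
\end{proof}

\section{Existence theorems}

\begin{proof}[Proof of Theorems \ref{T3} and \ref{T4}]
\emph{Necessity.} Let $u$ solve the Dirichlet problem, let $\PP$ be an admissible polygon, and let $\sigma=\partial\PP\setminus(A\cup B)$. By \eqref{basic} and Lemma \ref{box}(ii),
\[
\Big|\int_\PP h-\alpha+\beta\Big|=|F_u(\sigma)|\le\ell-\alpha-\beta .
\]
The inequality is strict if $\PP\ne\Omega$, because $\sigma$ meets $\Omega$. It is also strict if $\PP=\Omega$ and $C\ne\emptyset$, by Lemma \ref{strict}. The strict inequality is equivalent to \eqref{ca} and \eqref{cb} together. If $\PP=\Omega$ and $C=\emptyset$, the right side vanishes and we get the equality of Theorem \ref{T3}.

\medskip
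\emph{Sufficiency.} Fix $p_0\in\Omega$ and put $c_n=u_n(p_0)$. Since $\Omega$ is connected, Proposition \ref{osc} shows that $u_n-c_n$ is locally uniformly bounded. By Theorem \ref{local}, a subsequence converges to a solution $u$. We may assume that the limits
\[
c=\lim c_n,\qquad a=\lim(n-c_n),\qquad b=\lim(-n-c_n)
\]
exist in $[-\infty,\infty]$. Lemmas \ref{perron} and \ref{values} give
\[
b-M\le u\le a\text{ in }\Omega,\qquad u\ge a\text{ on }A,\qquad u\le b\text{ on }B,\qquad u\to f-c\text{ on }C .
\]

Suppose $C\ne\emptyset$. If $c$ is finite, then $u+c$ solves the Dirichlet problem. If $c=+\infty$, Lemma \ref{box}(ii) shows that the clockwise arcs $C_i$ are tight for $F_u$, contrary to Lemma \ref{tight}(ii). If $c=-\infty$, the counterclockwise arcs $A_i$ and $C_i$ are tight, so
\[
\int_\Omega h=F_u(\partial\Omega)\ge|\partial\Omega|-2|B| .
\]
For $B=\emptyset$ this contradicts \eqref{iso}. For $B\ne\emptyset$, Lemma \ref{tight}(ii) shows that $\Omega$ is an admissible polygon, and \eqref{cb} is contradicted. This proves Theorem \ref{T4}.

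Suppose $C=\emptyset$. At least one of $a=+\infty$ and $b=-\infty$ holds. By Lemma \ref{box}(ii), so does at least one of $F_u(A)=|A|$ and $F_u(B)=-|B|$. By hypothesis,
\[
F_u(A)+F_u(B)=\int_\Omega h=|A|-|B|,
\]
so both flux equalities hold. If $a$ were finite, $u$ would be bounded near each point of $A$. If $b$ were finite, $u$ would be bounded near each point of $B$. Lemma \ref{strict} excludes boundedness near any such point. Hence $u\to+\infty$ on $A$ and $u\to-\infty$ on $B$, which proves Theorem \ref{T3}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
If $B=\emptyset$, then \eqref{cb} holds by \eqref{iso}. If $A=\emptyset$, then \eqref{ca} is trivial. So for $C\ne\emptyset$ both theorems are cases of Theorem \ref{T4}.

If $C$ is empty as well, then $\Omega$ is an admissible polygon bounded only by arcs $A_i$ or only by arcs $B_i$. In the first case it violates \eqref{ca}, by \eqref{iso}, and in the second it violates \eqref{cb}. There is also no solution, since Lemma \ref{box}(ii) would give $\int_\Omega h=|\partial\Omega|$ in the first case and $\int_\Omega h=-|\partial\Omega|$ in the second.
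\end{proof}

\end{document}
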